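\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\ls}{\lambda_{l}^{\star}}
\newcommand{\lss}{\lambda_{l}^{\star2}}
\newcommand{\lmin}{\lambda_{\min}^{\star}}
\newcommand{\lmax}{\lambda_{\max}^{\star}}
\newcommand{\gap}{\Delta_{l}^{\star}}

\title{Estimating Linear Functions of Eigenvectors\\ under Small Eigen-Gaps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

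A linear function of an eigenvector of a low-rank matrix can be estimated accurately from Gaussian data even when the eigen-gap is far below the norm of the noise. Li, Cai, Poor and Chen proved this for matrix denoising and for principal component analysis, using a data-driven bias correction. We give a short proof of both theorems. By the law of inertia, the signal part of the empirical eigenvector is an eigenvector, with the correct index, of a small Schur complement. By summation by parts, the textbook bound on Wishart matrices controls that Schur complement at all spectral parameters at once. The resulting bounds are somewhat sharper than the original ones and hold under weaker assumptions.

\tableofcontents

\section{Introduction}

Spectral methods estimate an eigenvector $\bm u_l^\star$ of an unknown rank-$r$ matrix by the corresponding eigenvector $\bm u_l$ of a noisy observation. Often the quantity of interest is a single linear function $\bm a^\top\bm u_l^\star$, such as one entry. The plug-in estimate $\bm a^\top\bm u_l$ is biased towards zero \citep{KX}, and classical perturbation theory is informative only when the eigen-gap exceeds the norm of the noise \citep{DK}.

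\citet{LCPC} overcame both problems in two Gaussian models, matrix denoising and principal component analysis (PCA). They rescale $\bm a^\top\bm u_l$ by a function of the observed eigenvalues, and show that the result is nearly minimax optimal in a range of cases that includes very small eigen-gaps. Their proof is long, and much of it deals with two difficulties.
\begin{itemize}
\item \emph{Telling nearby eigenvectors apart.} The noise can move each eigenvalue by much more than the eigen-gap. One must still match empirical eigenvalues to true ones, and measure how much of each neighbouring eigenvector enters $\bm u_l$.
\item \emph{A random spectral parameter.} The exact formulas for $\bm u_l$ involve resolvents evaluated at the empirical eigenvalue. That eigenvalue depends on the Gaussian variables over which one would like to average.
\end{itemize}

\paragraph{Main contributions.}
We reprove the estimation guarantees of \citet[Theorems 1 and 3]{LCPC}, resolving each difficulty by one elementary observation.
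\begin{enumerate}
\item Passing to an $r\times r$ Schur complement preserves the \emph{index} of an eigenvalue (Lemma~\ref{lem:schur}). Weyl's inequality then does the matching, and the $r\times r$ eigenvector equation bounds all the neighbouring components in one line.
\item Resolvent weights are \emph{monotone} along the ordered spectrum of the noise. One event, concerning partial sums of a Wishart matrix, controls every monotone sequence of weights (Lemma~\ref{lem:abel}). The dependence of the eigenvalue on the data then plays no role.
\end{enumerate}
The proof for matrix denoising takes about a page and a half, and the one for PCA is only slightly longer. All outside results that we use are textbook facts, stated in Appendix~\ref{app:facts}.

\paragraph{Organization.}
Section~\ref{sec:problem} describes the models, Section~\ref{sec:results} states the theorems and checks that they contain the original ones, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:analysis} proves the theorems from three short lemmas, whose proofs are in the appendix. Section~\ref{sec:discussion} notes some limits of the method.

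\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\ev_j(\bm A)$ for the $j$-th largest eigenvalue of a symmetric matrix. Both $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$, where $C$ is a universal constant that may change from line to line. We assume that $n$ exceeds a universal constant. ``With high probability'' means with probability at least $1-O(n^{-10})$. Sums and minima over $k\ne l$ run over $1\le k\le r$, and empty sums are zero. Throughout,
\[
d\coloneqq r+\lceil\log n\rceil .
\]
Numbered results of \citet{LCPC} refer to the arXiv version.

\section{Problem formulation}\label{sec:problem}

In both models the unknown matrix is $\sum_{k=1}^r\lambda_k^\star\bm u_k^\star\bm u_k^{\star\top}$, with orthonormal $\bm u_k^\star$ and
$\lmax=|\lambda_1^\star|\ge\dots\ge|\lambda_r^\star|=\lmin>0$. Let $\kappa=\lmax/\lmin$. We fix an index $l\le r$ and a unit vector $\bm a$, and set
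\[
a_k\coloneqq\bm a^\top\bm u_k^\star,\qquad
\gap\coloneqq\min_{k\ne l}|\ls-\lambda_k^\star|,\qquad
G_l\coloneqq\bigg(\sum_{k\ne l}\frac{a_k^2}{(\ls-\lambda_k^\star)^2}\bigg)^{1/2}.
\]
If $r=1$ we put $\gap=\lmax$. We always assume $\gap>0$. The target $a_l$ is identifiable only up to sign, so the loss of an estimate $t$ is $\dist(t,a_l)\coloneqq\min\{|t-a_l|,|t+a_l|\}$.

\subsection{Matrix denoising}

Here the unknown matrix is $\bm M^\star\in\R^{n\times n}$, and we observe $\bm M=\bm M^\star+\bm H$. The noise $\bm H$ is symmetric, with independent entries $H_{ij}\sim\mathcal N(0,\sigma^2)$ for $i>j$ and $H_{ii}\sim\mathcal N(0,2\sigma^2)$.

List the $n$ eigenvalues of each of $\bm M^\star$ and $\bm M$ in decreasing order. For $k\le r$, let $\lambda_k$ be the eigenvalue of $\bm M$ in the same position as $\lambda_k^\star$, and let $\bm u_k$ be a corresponding unit eigenvector. The remaining eigenvalues of $\bm M$ are $\lambda_{r+1},\dots,\lambda_n$.

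\begin{remark}[Labelling]\label{rem:label}
\citet{LCPC} label the eigenvalues of $\bm M$ by magnitude. If $\bm M^\star$ is semidefinite, the two conventions agree as soon as $\|\bm H\|<\lmin/2$. For indefinite $\bm M^\star$, they select the same $\bm u_l$ with high probability provided the gap condition of Theorem~\ref{thm:md} also holds for the magnitudes $|\lambda_k^\star|$. Some such proviso is needed: with magnitude labels, the conclusion fails when $\lambda_2^\star=-\lambda_1^\star$. Appendix~\ref{app:label} proves the last two assertions. The signed labelling needs no proviso.
\end{remark}

\subsection{Principal component analysis}

Here the unknown matrix is $\bm\Sigma^\star\in\R^{p\times p}$, and all $\lambda_k^\star$ are positive. We observe $\bm S\in\R^{p\times n}$, whose columns are independent with law $\mathcal N(\bm0,\bm\Sigma^\star+\sigma^2\bm I_p)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\bm M=\frac1n\bm S\bm S^\top$, with $\lambda_i=0$ for $i>p$, and let $\bm u_l$ be a unit eigenvector for $\lambda_l$. We abbreviate $\omega_k\coloneqq\lambda_k^\star+\sigma^2$.

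\section{Main results}\label{sec:results}

\subsection{Matrix denoising}

The de-biased estimator of \citet{LCPC} is $\sqrt{1+b_l}\,\bm a^\top\bm u_l$, where
\[
b_l\coloneqq\sum_{r<i\le n}\frac{\sigma^2}{(\lambda_l-\lambda_i)^2}.
\]

\begin{theorem}[Matrix denoising]\label{thm:md}
There are universal constants $c_0,C_0>0$ such that, if
\begin{equation}\label{eq:md-assume}
\sigma\sqrt n\le c_0\lmin,\qquad r\le n/2\qquad\text{and}\qquad\gap\ge C_0\sigma\sqrt d,
\end{equation}
then with probability at least $1-O(n^{-10})$,
\[
\dist\big(\bm a^\top\bm u_l,a_l\big)\lesssim F_{\mathsf{md}}+\frac{\sigma^2n}{\lss}|a_l|
\qquad\text{and}\qquad
\dist\big(\sqrt{1+b_l}\,\bm a^\top\bm u_l,a_l\big)\lesssim F_{\mathsf{md}},
\]
where
\[
F_{\mathsf{md}}\coloneqq\frac{\sigma^2d}{(\gap)^2}|a_l|+\sigma\sqrt d\,G_l+\frac{\sigma\sqrt{\log n}}{|\ls|}.
\]
\end{theorem}

\paragraph{Implications.}
Theorem 1 of \citet{LCPC} assumes $\sigma\sqrt n\le c_0\lmin$, $r\le c_1n/\log^2n$ and $\gap>C_0\sigma\sqrt r\log n$. These conditions imply \eqref{eq:md-assume}. With $L\coloneqq\log(n\kappa\lmax/\gap)$, it asserts the same two bounds with $F_{\mathsf{md}}$ replaced by
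\[
E_{\mathsf{md}}=\frac{\sigma^2r\log n}{(\gap)^2}|a_l|+\sigma\sqrt{rL}\sum_{k\ne l}\frac{|a_k|}{|\ls-\lambda_k^\star|}+\frac{\sigma\sqrt L}{|\ls|}.
\]
We have $F_{\mathsf{md}}\lesssim E_{\mathsf{md}}$ term by term, because
\begin{equation}\label{eq:compare}
d\lesssim r\log n,\qquad L\ge\log(n/2),\qquad G_l\le\sum_{k\ne l}\frac{|a_k|}{|\ls-\lambda_k^\star|}.
\end{equation}
Thus Theorem~\ref{thm:md} contains that theorem, with labels understood as in Remark~\ref{rem:label}.

\paragraph{Comparison with the original proof.}
We keep three ideas from \citet{LCPC}: Schur complements, rotational invariance outside the signal space, and interlacing to pass from a minor of $\bm M$ to $b_l$. The following parts of their proof are no longer needed.
\begin{itemize}
\item They match eigenvalues by following the path $\bm M^\star+t\bm H$, with concentration uniform in $t$ and in the spectral parameter (their Lemma 2). They then repeat the argument for a minor of $\bm M$ (Lemma 3). Here these steps are \eqref{eq:md-eigenvalue} and \eqref{eq:md-sep}.
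\item They control the neighbouring eigenvectors through the eigenvectors of that minor, grouped by distance (Lemma 5). Here this is \eqref{eq:md-signal}.
\item They discretize the spectral parameter separately for each random sum, with a Lipschitz estimate and a tail bound each time (Lemmas 1, 4 and 5, and again for PCA). Here Lemma~\ref{lem:abel} covers all the weighted sums that remain.
\end{itemize}

\subsection{Principal component analysis}

Put $q=0$ if $n\ge p$, and $q=\sigma^2p/n$ if $n<p$. The two cases of the correction in \citet{LCPC} can then be written together as
\begin{equation}\label{eq:cl}
c_l\coloneqq\frac{q}{\lambda_l-q}+\frac{\lambda_l}{\lambda_l-q}\cdot
\frac{\lambda_l}{n+\sum_{r<i\le n}\frac{\lambda_i}{\lambda_l-\lambda_i}}\sum_{r<i\le n}\frac{\lambda_i-q}{(\lambda_l-\lambda_i)^2}.
\end{equation}

\begin{theorem}[PCA]\label{thm:pca}
There is a universal constant $c_0>0$ such that, if
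\begin{equation}\label{eq:pca-assume}
d\le c_0n\qquad\text{and}\qquad\frac{\omega_l\sigma^2(p+\log n)}{\lss n}\le c_0,
\end{equation}
then with probability at least $1-O(n^{-10})$,
\[
\dist\big(\bm a^\top\bm u_l,a_l\big)\lesssim F_{\mathsf{pca}}+\frac{\omega_l\sigma^2p}{\lss n}|a_l|
\qquad\text{and}\qquad
\dist\big(\sqrt{1+c_l}\,\bm a^\top\bm u_l,a_l\big)\lesssim F_{\mathsf{pca}},
\]
where
\[
F_{\mathsf{pca}}\coloneqq\frac{\omega_1\omega_ld}{(\gap)^2n}|a_l|+\sqrt{\frac{\omega_1\omega_ld}{n}}\,G_l+\sqrt{\frac{\omega_l\sigma^2d}{\lss n}}.
\]
\end{theorem}

\paragraph{Implications.}
Theorem 3 of \citet{LCPC} assumes a lower bound on $\gap$, which we do not use, together with
\[
\lmax\sqrt{\frac rn}+\sqrt{\frac{\lmax\sigma^2p}{n}}+\sigma^2\Big(\frac pn+\sqrt{\frac pn}\Big)\le\frac{c\,\lmin}{\log^2n}
\]
for a small constant $c$. This gives $r/n\lesssim\log^{-4}n$ and $\omega_l\sigma^2p/(\lss n)\lesssim\log^{-4}n$, and hence \eqref{eq:pca-assume}. It asserts the same two bounds with $F_{\mathsf{pca}}$ replaced by
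\[
E_{\mathsf{pca}}=\frac{\omega_1\omega_lr\log n}{(\gap)^2n}|a_l|
+\sqrt{\frac{\omega_1\omega_l(\kappa^2+r)L}{n}}\sum_{k\ne l}\frac{|a_k|}{|\ls-\lambda_k^\star|}
+\sqrt{\frac{\omega_1\sigma^2\kappa^2r}{\lss n}}\log^2n.
\]
By \eqref{eq:compare}, $F_{\mathsf{pca}}\lesssim E_{\mathsf{pca}}$, so Theorem~\ref{thm:pca} contains that theorem. The explicit factors of $\kappa$ have disappeared, and \eqref{eq:pca-assume} involves only the eigenvalue under study.

\section{Related works}\label{sec:related}

The bias of empirical eigenvectors in linear forms was analyzed by \citet{KX} for matrix denoising and by \citet{KLN} for PCA, in both cases with large eigen-gaps. After \citet{LCPC}, the closest work is that of \citet{Ag}, who proves Gaussian approximations and constructs confidence intervals for the same estimators. For matrix denoising he also obtains a bound with $\sqrt{\log n}$ in place of $\sqrt d$ in the middle term of $F_{\mathsf{md}}$. It requires the stronger conditions $\lmin\gtrsim\sigma\sqrt{rn}$ and $\gap\gtrsim\sigma r\log n$.

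Another line of work combines a projected eigenvector equation with an isotropic local law \citep{OVW,Wang,LWW}, and our step \eqref{eq:md-signal} is of the same type. In particular, \citet{Wang} bounds linear forms of singular vectors at the scale $\sigma\sqrt d$, for gaps of order at least $\sigma r\sqrt d$. Non-asymptotic bounds for the outlying eigenvalues in both of our models go back at least to \citet{Peng}.

Our tools are classical. The block decomposition and rotational invariance were used for spiked covariance matrices by \citet{Paul}. Lemma~\ref{lem:schur}(a) is the Feshbach--Schur reduction (see \citealp{DSS}) and corresponds to the master theorems of \citet{LCPC}. Part (b) is a consequence of the inertia formula of \citet{Hay}. Lemma~\ref{lem:abel} is Abel's inequality for matrix sums. Partial sums taken along an ordered spectrum also appear in the study of eigenvectors by \citet{Sil}. What we add is the observation that these tools suffice for Theorems~\ref{thm:md} and~\ref{thm:pca}.

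\section{Analysis}\label{sec:analysis}

Both models are equivariant under orthogonal changes of basis, so we take $\bm u_k^\star$ to be the $k$-th coordinate vector. Write $\lambda=\lambda_l$, $\bm u=\bm u_l$ and $\bm\Lambda=\diag(\lambda_1^\star,\dots,\lambda_r^\star)$. Let $u(k)$ be the $k$-th coordinate of $\bm u$, and let $\bm u_\perp$ and $\bm a_\perp$ consist of the coordinates of $\bm u$ and $\bm a$ after the $r$-th. Since $|1-t|\le|1-t^2|$ for $t\ge0$, every $b\ge-1$ satisfies
\begin{equation}\label{eq:split}
\dist\big(\sqrt{1+b}\,\bm a^\top\bm u,a_l\big)\le|a_l|\,\big|1-(1+b)u(l)^2\big|
+\sqrt{1+b}\,\bigg(\Big|\sum_{k\ne l}a_ku(k)\Big|+|\bm a_\perp^\top\bm u_\perp|\bigg).
\end{equation}
We bound the three terms on the right. Each proof uses a bounded number of high-probability events, and we work on their intersection.

\subsection{Master lemmas}

The following lemmas are proved in Appendix~\ref{app:master}. The first is deterministic.

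\begin{lemma}[Reduction]\label{lem:schur}
Let $\bm M=\begin{bsmallmatrix}\bm A&\bm B^\top\\ \bm B&\bm D\end{bsmallmatrix}$ be symmetric, and put $\bm T(s)\coloneqq\bm A+\bm B^\top(s\bm I-\bm D)^{-1}\bm B$. Suppose that $\bm M\bm u=\lambda\bm u$, that $\|\bm u\|=1$, and that $\lambda$ is not an eigenvalue of $\bm D$.
\begin{enumerate}
\item[(a)] There is a unit vector $\bm x$ such that
\[
\bm T(\lambda)\bm x=\lambda\bm x\qquad\text{and}\qquad
\bm u=\frac1{\sqrt{1+\|\bm y\|^2}}\begin{bmatrix}\bm x\\ \bm y\end{bmatrix},
\quad\text{where }\bm y=(\lambda\bm I-\bm D)^{-1}\bm B\bm x.
\]
\item[(b)] If $\lambda=\ev_j(\bm M)$ and $\bm D\prec\lambda\bm I$, then $\lambda=\ev_j(\bm T(\lambda))$.
\end{enumerate}
\end{lemma}

In the second lemma the weights may depend on the Gaussian vectors in any way.

\begin{lemma}[Monotone weights]\label{lem:abel}
Let $m\le n$, and let $\bm z_1,\dots,\bm z_m$ be independent $\mathcal N(\bm0,\bm I_k)$ vectors. With high probability, all monotone real sequences $f_1,\dots,f_m$ simultaneously satisfy
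\[
\Big\|\sum_{i=1}^mf_i(\bm z_i\bm z_i^\top-\bm I_k)\Big\|\lesssim\max_i|f_i|\,\Big(\sqrt{m(k+\log n)}+k+\log n\Big).
\]
\end{lemma}

The third says that $\bm u_\perp$ has no preferred direction.

\begin{lemma}[Rotational invariance]\label{lem:rot}
In either model, if $\bm u_\perp$ has $k\ge1$ coordinates, then with high probability
$|\bm a_\perp^\top\bm u_\perp|^2\lesssim\min\{1,(\log n)/k\}\,\|\bm u_\perp\|^2$.
\end{lemma}

\subsection{Analysis for matrix denoising (proof of Theorem~\ref{thm:md})}\label{sec:md}

After rescaling, and replacing $\bm M$ by $-\bm M$ if necessary, we may assume $\sigma=1$ and $\ls>0$.

\paragraph{1. Reducing to an $r\times r$ matrix.}
Write $\bm H=\begin{bsmallmatrix}\bm H_0&\bm B^\top\\ \bm B&\bm D\end{bsmallmatrix}$ with $\bm H_0\in\R^{r\times r}$. Fact~\ref{fact:goe} gives $\|\bm H_0\|\lesssim\sqrt d$ and $\|\bm H\|\lesssim\sqrt n$. For small $c_0$, both $\|\bm H\|$ and $\sqrt n$ are therefore at most $\lmin/10$.

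Let $\mu_1\ge\dots\ge\mu_{n-r}$ be the eigenvalues of $\bm D$, with orthonormal eigenvectors $\bm v_i$. Given $\bm D$, the vectors $\bm z_i=\bm B^\top\bm v_i$ are independent $\mathcal N(\bm0,\bm I_r)$. The matrix of Lemma~\ref{lem:schur} is
\[
\bm T(s)=\bm\Lambda+\gamma(s)\bm I+\bm W(s),\qquad
\gamma(s)\coloneqq\sum_i\frac1{s-\mu_i},\qquad
\bm W(s)\coloneqq\bm H_0+\sum_i\frac{\bm z_i\bm z_i^\top-\bm I}{s-\mu_i}.
\]
For $s$ in $\mathcal R\coloneqq\{s\in\R:|s|\ge\lmin/2\}$, the weights $1/(s-\mu_i)$ are monotone in $i$ and at most $1/\sqrt n$ in absolute value. Lemma~\ref{lem:abel}, and a termwise subtraction for $\gamma$, give
\begin{equation}\label{eq:md-W}
\|\bm W(s)\|\le\varepsilon\coloneqq C\sqrt d\qquad\text{and}\qquad|\gamma(s)-\gamma(s')|\le|s-s'|\qquad\text{for all }s,s'\in\mathcal R.
\end{equation}

By Weyl's inequality $\lambda\ge0.9\ls$, so $\lambda\in\mathcal R$ and $\bm D\prec\lambda\bm I$. Let $j$ be such that $\ls=\ev_j(\bm\Lambda)$. As $\ls>0$, also $\ls=\ev_j(\bm M^\star)$, and hence $\lambda=\ev_j(\bm M)$. Lemma~\ref{lem:schur}(b) gives $\lambda=\ev_j(\bm T(\lambda))$, and Weyl's inequality yields
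\begin{equation}\label{eq:md-eigenvalue}
|\lambda-\gamma(\lambda)-\ls|\le\varepsilon.
\end{equation}

\paragraph{2. Controlling $\sum_{k\ne l}a_ku(k)$.}
Take $\bm x$ from Lemma~\ref{lem:schur}(a). Its eigenvector equation reads
$(\bm\Lambda-\ls\bm I)\bm x=(\lambda-\gamma(\lambda)-\ls)\bm x-\bm W(\lambda)\bm x$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:md-signal}
\Big|\sum_{k\ne l}a_ku(k)\Big|\le\Big|\sum_{k\ne l}a_kx_k\Big|\le G_l\,\|(\bm\Lambda-\ls\bm I)\bm x\|\le2\varepsilon G_l.
\end{equation}

\paragraph{3. Controlling $\bm a_\perp^\top\bm u_\perp$.}
Since $\lambda\bm u_\perp=(\bm H\bm u)_\perp$, we have $\|\bm u_\perp\|\le\|\bm H\|/\lambda\lesssim\sqrt n/\ls$. As $n-r\ge n/2$, Lemma~\ref{lem:rot} gives
\begin{equation}\label{eq:md-null}
|\bm a_\perp^\top\bm u_\perp|\lesssim\sqrt{\log n}\,/\ls.
\end{equation}

\paragraph{4. Controlling $u(l)^2$.}
Let $\bm N$ be $\bm M$ with row and column $l$ deleted, and let $\nu_i=\ev_i(\bm N)$. The off-diagonal part of column $l$ is a standard Gaussian vector independent of $\bm N$. Given $\bm N$, its coordinates $\xi_i$ in an eigenbasis of $\bm N$ are therefore independent $\mathcal N(0,1)$.

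Let $r_+$ be the number of positive $\lambda_k^\star$, and put $\mathcal I=\{r_+,\dots,r_++n-r-1\}$. The numbers $\ev_{i+1}(\bm M)$, $i\in\mathcal I$, are exactly $\lambda_{r+1},\dots,\lambda_n$. By Weyl's inequality, these numbers and the $\nu_i$ with $i\in\mathcal I$ lie in $[-\|\bm H\|,\|\bm H\|]$, while the other $r-1$ eigenvalues of $\bm N$ lie in $\mathcal R$.

Let $\nu$ be one of those $r-1$ eigenvalues. The lower right block of $\bm N$ is still $\bm D$. By Lemma~\ref{lem:schur}(a), $\nu$ is thus an eigenvalue of $\bm T(\nu)$ with row and column $l$ deleted. Hence $|\nu-\gamma(\nu)-\lambda_k^\star|\le\varepsilon$ for some $k\ne l$. Together with \eqref{eq:md-W} and \eqref{eq:md-eigenvalue}, this gives
\begin{equation}\label{eq:md-sep}
\gap\le2\varepsilon+2|\lambda-\nu|,\qquad\text{so that}\qquad|\lambda-\nu|\ge\gap/4
\end{equation}
if $C_0$ is large. In particular, $\lambda$ is not an eigenvalue of $\bm N$. Lemma~\ref{lem:schur}(a), with coordinate $l$ alone as the first block, now gives
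\[
u(l)^{-2}=1+\sum_{i=1}^{n-1}f(\nu_i)\xi_i^2,\qquad f(s)\coloneqq(\lambda-s)^{-2}.
\]
On $[-\|\bm H\|,\|\bm H\|]$ the function $f$ is positive, increasing and at most $2/\lss$. We split the sum into three parts:
\[
\sum_{i\notin\mathcal I}f(\nu_i)\xi_i^2\lesssim\frac{d}{(\gap)^2},\qquad
\Big|\sum_{i\in\mathcal I}f(\nu_i)(\xi_i^2-1)\Big|\lesssim\frac{\sqrt{n\log n}}{\lss},\qquad
0\le\sum_{i\in\mathcal I}f(\nu_i)-b_l\le f(\nu_{r_+}).
\]
The first bound follows from \eqref{eq:md-sep} and $\sum_{i\notin\mathcal I}\xi_i^2\lesssim d$ (Fact~\ref{fact:wishart}). The second is Lemma~\ref{lem:abel} with $k=1$. The third follows from the interlacing $\nu_i\ge\ev_{i+1}(\bm M)\ge\nu_{i+1}$. Since $\sqrt n\le\ls$, we conclude that
\begin{equation}\label{eq:md-bias}
\big|u(l)^{-2}-1-b_l\big|\lesssim\frac d{(\gap)^2}+\frac{\sqrt{\log n}}{\ls}
\qquad\text{and}\qquad0\le b_l\le\frac{2n}{\lss}\le1.
\end{equation}

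\paragraph{5. Combining bounds.}
Note that $|1-(1+b)u(l)^2|\le|u(l)^{-2}-1-b|$. Substituting \eqref{eq:md-signal}, \eqref{eq:md-null} and \eqref{eq:md-bias} into \eqref{eq:split}, with $b=0$ and with $b=b_l$, proves both claims. \qed

\subsection{Analysis for principal component analysis (proof of Theorem~\ref{thm:pca})}

Set
\[
\bar p\coloneqq p-r+d,\qquad m\coloneqq\min\{n,\bar p\},\qquad
\beta\coloneqq\sqrt{\frac{\omega_l\sigma^2\bar p}{\lss n}},\qquad
\eta\coloneqq\sqrt{\frac{\omega_l\sigma^2d}{\lss n}}.
\]
Then $d\le m$ and $\eta\le\beta\lesssim\sqrt{c_0}$. Since $\omega_l\ge\max\{\sigma^2,\ls\}$, we also have
\begin{equation}\label{eq:pca-noise}
\sigma^2\big(\sqrt{\bar p/n}+\bar p/n\big)\le(\beta+\beta^2)\ls.
\end{equation}

\paragraph{1. Reducing to an $r\times r$ matrix.}
Let $\bm X$ consist of the first $r$ rows of $\bm S/\sqrt n$, and $\bm Y$ of the other rows. (If $p=r$, all terms involving $\bm Y$ vanish.) Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $\bm Y^\top\bm Y$, with orthonormal eigenvectors $\bm v_i$. Note that $\mu_i=0$ for $i>m$. With $\bm\Omega=\diag(\omega_1,\dots,\omega_r)$, write $\bm X\bm v_i=\bm\Omega^{1/2}\bm z_i/\sqrt n$. Given $\bm Y$, the $\bm z_i$ are independent $\mathcal N(\bm0,\bm I_r)$.

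Fact~\ref{fact:wishart} and interlacing give
\[
\mu_1\le\sigma^2+C\sigma^2\big(\sqrt{\bar p/n}+\bar p/n\big),\qquad
\lambda\ge\ev_l(\bm X\bm X^\top)\ge\omega_l\big(1-C\sqrt{d/n}\big).
\]
For small $c_0$, these bounds and \eqref{eq:pca-noise} imply
\begin{equation}\label{eq:pca-basic}
\lambda-\mu_1\ge\ls/2,\qquad\lambda\ge2q,\qquad\mu_1\lesssim\sigma^2\bar p/m.
\end{equation}
The function $h(s)\coloneqq s/(\lambda-s)$ is therefore increasing on $[0,\mu_1]$, and
\begin{equation}\label{eq:pca-h}
h(\mu_1)\sqrt{\frac mn}\lesssim\frac{\sigma^2\bar p}{\ls\sqrt{mn}}\lesssim1.
\end{equation}

Apply Lemma~\ref{lem:schur} with $\bm A=\bm X\bm X^\top$, $\bm B=\bm Y\bm X^\top$ and $\bm D=\bm Y\bm Y^\top$. Then $\bm T(\lambda)=\bm\Omega^{1/2}(\tau\bm I+\bm W)\bm\Omega^{1/2}$, where
\[
\tau\coloneqq1+\frac1n\sum_{i=1}^nh(\mu_i)\ge1,\qquad
\bm W\coloneqq\frac1n\sum_{i=1}^n(\bm z_i\bm z_i^\top-\bm I)+\frac1n\sum_{i=1}^mh(\mu_i)(\bm z_i\bm z_i^\top-\bm I).
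\]
By Lemma~\ref{lem:abel} and \eqref{eq:pca-h}, $\|\bm W\|\le\varepsilon\coloneqq C\sqrt{d/n}\le1/2$. Thus $(\tau-\varepsilon)\bm\Omega\preceq\bm T(\lambda)\preceq(\tau+\varepsilon)\bm\Omega$. Take $\bm x,\bm y$ from Lemma~\ref{lem:schur}, and put $\bm w=\bm\Omega^{1/2}\bm x$. Since $\lambda=\ev_l(\bm T(\lambda))=\bm x^\top\bm T(\lambda)\bm x$, we obtain
\begin{equation}\label{eq:pca-eigenvalue}
|\lambda-\tau\omega_l|\le\varepsilon\omega_l,\qquad
\big|\lambda-\tau\|\bm w\|^2\big|\le\varepsilon\|\bm w\|^2,\qquad\text{and hence}\qquad\|\bm w\|^2\le3\omega_l.
\end{equation}

\paragraph{2. Controlling $\sum_{k\ne l}a_ku(k)$.}
The eigenvector equation reads
$\tau(\bm\Lambda-\ls\bm I)\bm x=(\lambda-\tau\omega_l)\bm x-\bm\Omega^{1/2}\bm W\bm w$.
By \eqref{eq:pca-eigenvalue}, $\|(\bm\Lambda-\ls\bm I)\bm x\|\le3\varepsilon\sqrt{\omega_1\omega_l}$. As in \eqref{eq:md-signal}, it follows that
\begin{equation}\label{eq:pca-signal}
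\Big|\sum_{k\ne l}a_ku(k)\Big|\lesssim\sqrt{\frac{\omega_1\omega_ld}n}\,G_l,
\qquad\text{and also}\qquad
1-x_l^2=\sum_{k\ne l}x_k^2\lesssim\frac{\omega_1\omega_ld}{(\gap)^2n}.
\end{equation}

\paragraph{3. Controlling $\bm a_\perp^\top\bm u_\perp$.}
Let $\pi_i\coloneqq(\bm z_i^\top\bm w)^2/n$. Lemma~\ref{lem:abel} with constant weights gives $\sum_{i\le m}\pi_i\lesssim\omega_lm/n$. The definition of $\bm y$ and \eqref{eq:pca-basic} then give
\begin{equation}\label{eq:pca-y}
\|\bm u_\perp\|^2\le\|\bm y\|^2=\sum_{i=1}^m\frac{\pi_i\mu_i}{(\lambda-\mu_i)^2}\lesssim\beta^2.
\end{equation}
Since $\bar p\,\min\{1,(\log n)/(p-r)\}\le2d$, Lemma~\ref{lem:rot} yields
\begin{equation}\label{eq:pca-null}
|\bm a_\perp^\top\bm u_\perp|\lesssim\eta.
\end{equation}

\paragraph{4. Controlling $\|\bm y\|^2-c_l$.}
As in \citet{LCPC}, we use the eigenvalue equation to recentre the spectrum at $q$. The identity $\bm x^\top\bm T(\lambda)\bm x=\lambda$ says that $\sum_{i\le n}\pi_i/(\lambda-\mu_i)=1$. Put $\phi(s)\coloneqq(s-q)/(\lambda-s)^2$. Using this identity twice, we get from \eqref{eq:pca-y} that
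\begin{equation}\label{eq:pca-exact}
1+\|\bm y\|^2=\sum_{i=1}^n\frac{\lambda\pi_i}{(\lambda-\mu_i)^2}=\frac\lambda{\lambda-q}\Big(1+\sum_{i=1}^n\pi_i\phi(\mu_i)\Big).
\end{equation}
The definition \eqref{eq:cl} has the same shape:
\begin{equation}\label{eq:pca-cl}
1+c_l=\frac\lambda{\lambda-q}\Big(1+\frac{\lambda\Phi}{n\widehat\tau}\Big),\qquad
\Phi\coloneqq\sum_{r<i\le n}\phi(\lambda_i),\qquad
\widehat\tau\coloneqq1+\frac1n\sum_{r<i\le n}h(\lambda_i).
\end{equation}

To compare them, we record three properties of $\phi$. First, it is increasing on $[0,\mu_1]$, because $\phi'(s)=(\lambda+s-2q)/(\lambda-s)^3$. Second, $\phi(\mu_i)=0$ for $m<i\le n$, because $m<n$ forces $q=0$. Third,
\[
\rho\coloneqq\max_{i\le n}|\phi(\mu_i)|\lesssim\frac{\sigma^2}{\lss}\sqrt{\frac{\bar p}m}.
\]
If $n\ge p$, this follows from \eqref{eq:pca-basic} and $\bar p\le2m$. If $n<p$, then $m=n$, and Fact~\ref{fact:wishart} applied to the rows of $\bm Y$ gives $|\mu_i-q|\lesssim\sigma^2\sqrt{p/n}+\sigma^2r/n\lesssim\sigma^2\sqrt{p/n}$.

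The numbers $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\bm Y^\top\bm Y+\bm X^\top\bm X$, so $\mu_{i+r}\le\lambda_{i+r}\le\mu_i$ for $1\le i\le n-r$. For any $g$ increasing on $[0,\mu_1]$, the sums $\sum_{r<i\le n}g(\lambda_i)$ and $\sum_{i\le n}g(\mu_i)$ thus differ by at most $r\max_i|g(\mu_i)|$. We use this twice, noting that $r\le\sqrt{md}\le m$.
\begin{itemize}
\item Taking $g=h$ and using \eqref{eq:pca-h} gives $|\widehat\tau-\tau|\lesssim\varepsilon$. As $\widehat\tau\ge1$, \eqref{eq:pca-eigenvalue} yields $\lambda/\widehat\tau=(1+O(\varepsilon))\|\bm w\|^2$.
\item Taking $g=\phi$ gives $|\Phi|\le2m\rho$ and, together with Lemma~\ref{lem:abel},
\[
\sum_{i=1}^n\pi_i\phi(\mu_i)=\frac{\|\bm w\|^2}n\Big(\Phi+O\big(\rho\sqrt{md}\big)\Big).
\]
\end{itemize}
Subtracting \eqref{eq:pca-cl} from \eqref{eq:pca-exact}, and using $\lambda/(\lambda-q)\le2$ and $\varepsilon m\lesssim\sqrt{md}$, we find
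\begin{equation}\label{eq:pca-bias}
\big|\|\bm y\|^2-c_l\big|\lesssim\frac{\omega_l}n\,\rho\sqrt{md}\lesssim\frac{\omega_l\sigma^2\sqrt{\bar pd}}{\lss n}=\beta\eta.
\end{equation}
In particular $|c_l|\lesssim\beta^2$, so $|c_l|\le1$ for small $c_0$.

\paragraph{5. Combining bounds.}
Since $u(l)^2=x_l^2/(1+\|\bm y\|^2)$, we have
\[
\big|1-(1+b)u(l)^2\big|\le(1-x_l^2)+\big|\|\bm y\|^2-b\big|.
\]
Substitute this, \eqref{eq:pca-signal} and \eqref{eq:pca-null} into \eqref{eq:split}. For $b=c_l$, the claim follows from \eqref{eq:pca-bias}. For $b=0$, it follows from \eqref{eq:pca-y} and $\beta^2\le\omega_l\sigma^2p/(\lss n)+\eta$. \qed

\section{Discussion}\label{sec:discussion}

In both models the main effect of the noise on the signal space is a scalar: the shift $\gamma(\lambda)$ in matrix denoising and the factor $\tau$ in PCA. Neither changes the eigenvectors. The eigen-gap therefore competes only with an $r\times r$ fluctuation, and Lemmas~\ref{lem:schur} and~\ref{lem:abel} make this precise without any knowledge of the limiting spectrum.

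We have treated the upper bounds of \citet{LCPC}; their lower bounds are separate results and are not reproved here. We do not claim the optimal dependence on $r$, and the result of \citet{Ag} shows that it can be improved under stronger assumptions. Our argument also relies on Gaussianity, both for Lemma~\ref{lem:rot} and for the independence of the vectors $\bm z_i$. Other noise distributions would require a substitute for each.

\appendix

\section{Proofs of master lemmas}\label{app:master}

\subsection{Proof of Lemma~\ref{lem:schur}}

Split $\bm u$ into blocks $\bm u'$ and $\bm u''$. The second block row of $\bm M\bm u=\lambda\bm u$ gives $\bm u''=(\lambda\bm I-\bm D)^{-1}\bm B\bm u'$, so $\bm u'\ne\bm0$. The first block row then gives $\bm T(\lambda)\bm u'=\lambda\bm u'$. Taking $\bm x=\bm u'/\|\bm u'\|$ proves (a). For (b), direct multiplication shows that
\[
\bm P^\top(\bm M-\lambda\bm I)\bm P=\begin{bmatrix}\bm T(\lambda)-\lambda\bm I&\bm0\\ \bm0&\bm D-\lambda\bm I\end{bmatrix},
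\qquad\text{where }\bm P=\begin{bmatrix}\bm I&\bm0\\(\lambda\bm I-\bm D)^{-1}\bm B&\bm I\end{bmatrix}.
\]
The block $\bm D-\lambda\bm I$ is negative definite. By the law of inertia, $\bm M$ and $\bm T(\lambda)$ have equally many eigenvalues greater than $\lambda$, and equally many equal to $\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:abel}}

Let $\bm Q_j=\sum_{i\le j}(\bm z_i\bm z_i^\top-\bm I_k)$. For any monotone sequence, summation by parts gives
\[
\Big\|\sum_{i=1}^mf_i(\bm z_i\bm z_i^\top-\bm I_k)\Big\|
=\Big\|f_m\bm Q_m+\sum_{j<m}(f_j-f_{j+1})\bm Q_j\Big\|
\le3\max_i|f_i|\,\max_{j\le m}\|\bm Q_j\|.
\]
The last factor does not involve the weights. Bound it by Fact~\ref{fact:wishart} and a union bound over $j\le m$. \qed

\subsection{Proof of Lemma~\ref{lem:rot}}

Let $\bm O$ be a Haar orthogonal $k\times k$ matrix, independent of $\bm M$. Conjugation by $\diag(\bm I_r,\bm O)$ preserves the law and the eigenvalues of $\bm M$. Since $\lambda$ is almost surely simple, it replaces $\bm u_\perp$ by $\pm\bm O\bm u_\perp$. Hence $(|\bm a_\perp^\top\bm u_\perp|,\|\bm u_\perp\|)$ has the same law as $(|\bm a_\perp^\top\bm O\bm u_\perp|,\|\bm u_\perp\|)$. Given $\bm M$, the vector $\bm O\bm u_\perp$ is uniform on the sphere of radius $\|\bm u_\perp\|$. Now apply Fact~\ref{fact:sphere} and the trivial bound $|\bm a_\perp^\top\bm u_\perp|\le\|\bm u_\perp\|$. \qed

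\section{Labelling eigenvalues by magnitude (Remark~\ref{rem:label})}\label{app:label}

This appendix only compares the two conventions. It is not used in Section~\ref{sec:analysis}.

\paragraph{Separated magnitudes.}
Assume \eqref{eq:md-assume}, and also $\big||\lambda_k^\star|-|\ls|\big|\ge C_0\sigma\sqrt d$ for all $k\ne l$. We use the normalization and notation of Section~\ref{sec:md}, and put $i'=n-r+1-i$. Since $\bm D$ and $-\bm D$ have the same law, $\mathbb E[\mu_i+\mu_{i'}]=0$. By Weyl's inequality, each $\mu_i$ is a $\sqrt2$-Lipschitz function of the independent standard Gaussians that make up $\bm D$. Fact~\ref{fact:lip} thus gives $\max_i|\mu_i+\mu_{i'}|\lesssim\sqrt{\log n}$ with high probability. Consequently,
\[
|\gamma(s)+\gamma(-s)|=\Big|\sum_i\frac{\mu_i+\mu_{i'}}{(s-\mu_i)(s+\mu_{i'})}\Big|\lesssim\sqrt{\log n}\qquad\text{for all }s\in\mathcal R.
\]
The proof of \eqref{eq:md-eigenvalue} does not use the eigen-gap, so it applies to every index $k\le r$ (use $-\bm M$ when $\lambda_k^\star<0$). Hence
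\[
|\lambda_k|-\gamma(|\lambda_k|)=|\lambda_k^\star|+O(\sqrt d),\qquad1\le k\le r.
\]
The function $s-\gamma(s)$ is increasing for $s\ge\lmin/2$. For large $C_0$, it follows that $|\lambda_k|-|\lambda_l|$ has the same sign as $|\lambda_k^\star|-|\ls|$ for all $k\ne l$. Also $|\lambda_i|\le\|\bm H\|<|\lambda_k|$ whenever $k\le r<i$. So $\lambda_l$ is the $l$-th largest eigenvalue in magnitude, and both conventions give the same $\bm u_l$ and $b_l$.

\paragraph{Tied magnitudes.}
Take $r=2$, $\lambda_1^\star=-\lambda_2^\star=\sigma n$, $l=1$ and $\bm a=\bm u_1^\star$. Then $\gap=2\sigma n$ and $E_{\mathsf{md}}\to0$. By symmetry, the eigenvalue $\lambda$ of $\bm M$ with the largest magnitude is negative with probability $1/2$. Its unit eigenvector $\bm u$ satisfies $(\lambda-\lambda_1^\star)\bm a^\top\bm u=\bm a^\top\bm H\bm u$, so in that case $|\bm a^\top\bm u|\le\|\bm H\|/(\sigma n)$. With magnitude labels, both estimators therefore have error $1-o(1)$ with probability at least $1/2-o(1)$.

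\section{Technical lemmas}\label{app:facts}

We use the following statements about real symmetric matrices \citep[Chapter 4]{HJ}.
\begin{itemize}
\item \emph{Weyl's inequalities.} One has $|\ev_i(\bm A+\bm E)-\ev_i(\bm A)|\le\|\bm E\|$. If $\bm E\succeq\bm0$, then $\ev_i(\bm A+\bm E)\ge\ev_i(\bm A)$. If $\bm E$ has rank at most $r$, then $\ev_{i+r}(\bm A+\bm E)\le\ev_i(\bm A)$.
\item \emph{Interlacing.} If $\bm N$ is $\bm M$ with one row and the same column deleted, then $\ev_i(\bm M)\ge\ev_i(\bm N)\ge\ev_{i+1}(\bm M)$.
\item \emph{Law of inertia.} If $\bm P$ is invertible, then $\bm A$ and $\bm P^\top\bm A\bm P$ have the same numbers of positive, zero and negative eigenvalues.
\end{itemize}
The next four facts are, in order, Theorem 4.6.1, Corollary 4.4.8, Theorem 3.4.6 and Theorem 5.2.2 of \citet{Ver}, with deviation parameter $C\sqrt{\log n}$. Each holds with probability at least $1-O(n^{-11})$. The last is needed only in Appendix~\ref{app:label}.

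\begin{fact}\label{fact:wishart}
If $\bm z_1,\dots,\bm z_m$ are independent $\mathcal N(\bm0,\bm I_k)$ vectors, then
\[
\Big\|\sum_{i=1}^m(\bm z_i\bm z_i^\top-\bm I_k)\Big\|\lesssim\sqrt{m(k+\log n)}+k+\log n.
\]
\end{fact}

\begin{fact}\label{fact:goe}
If a symmetric $k\times k$ matrix has independent centred Gaussian entries of variance at most $2$ on and above the diagonal, then its norm is $O(\sqrt{k+\log n})$.
\end{fact}

\begin{fact}\label{fact:sphere}
If $\bm\zeta$ is uniform on the unit sphere of $\R^k$ and $\bm v$ is fixed, then $|\bm v^\top\bm\zeta|\lesssim\|\bm v\|\sqrt{(\log n)/k}$.
\end{fact}

\begin{fact}\label{fact:lip}
If $\bm z$ is a standard Gaussian vector and $F$ is $1$-Lipschitz, then $|F(\bm z)-\mathbb EF(\bm z)|\lesssim\sqrt{\log n}$.
\end{fact}

\end{document}
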